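# Nonstationary Binary Choice: Optimal Rates and Limit Distributions with an Unknown Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the binary choice model with integrated covariates and an unknown error distribution. The maximum score estimator and its smoothed version have been known since 2006 to be at least $\sqrt n$-consistent in this model, but their exact rates and limit distributions have remained open. We show that the maximum score estimator of the slope direction converges at the exact rate $n^{2/3}$, which is minimax optimal under heteroskedasticity of unknown form. Its limit maximizes a conditionally Gaussian field built from Brownian local time. The smoothed estimator is mixed normal, with a rate between $n^{2/3}$ and $n^{3/4}$. When the errors are stationary, the optimal rate rises to $n^{3/4}$ and is attained by a misspecified logit fit, whose Wald statistic is chi-square after a scalar correction. All results allow serially correlated and endogenous errors, and none requires instruments.

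## 1 Introduction

The limit theory of binary choice with integrated covariates begins with Park and Phillips (2000), who showed that the information in the sample is governed by the local time of the index at zero. Hu and Phillips (2004) and Phillips et al. (2007) extended the theory to ordered choices. These papers take the link function as known.

For random samples, the classical way to avoid this assumption is the maximum score estimator of Manski (1975, 1985). Kim and Pollard (1990) found its cube root limit, Horowitz (1992) introduced a smoothed version, and Seo and Otsu (2018) covered stationary dependent data. Much less is known for integrated covariates. Moon (2004) proved consistency of maximum score. Guerre and Moon (2006) showed that both score estimators are at least $\sqrt n$-consistent, whereas the normalized parametric estimator has rate $n^{3/4}$. To our knowledge, this gap has not been narrowed since. Neither score estimator has a known limit distribution, and it is not known whether $n^{3/4}$ can be reached without the link.

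We answer these questions for the model
$$y_t=\mathbb I\{z_t\ge u_t\},\qquad z_t=a_0+b_0'x_t,\qquad \|b_0\|=1,\qquad t=1,\dots,n.\tag{1}$$
The covariate $x_t\in\mathbb R^d$, $d\ge2$, is $I(1)$. The error $u_t$ has an unknown distribution and may depend on its own past and on the shocks that drive $x_t$.

There are three findings.

1. Maximum score estimates $b_0$ at the exact rate $n^{2/3}$ and $a_0$ at the exact rate $n^{1/6}$. Neither endogeneity nor serial correlation enters the limit. Under heteroskedasticity of unknown form, no estimator of $b_0$ has a better uniform rate.
2. With bandwidth $n^{-\alpha}$ and additional smoothness, smoothed maximum score has rate $n^{3/4-\alpha/2}$ and a mixed normal limit.
3. If $u_t$ is stationary, the ordinary logit estimator of the direction has the optimal rate $n^{3/4}$ and a centered mixed normal limit, even though its likelihood is wrong.

Our analysis draws on the literature on nonlinear cointegration. That endogeneity can be harmless for localized functions of an integrated regressor was found, in regressions with additive errors, by Wang and Phillips (2009) and Chang and Park (2010). Chen and Stengos (2026) show this for a scalar threshold with a diminishing effect. Mixed normal limits for sums of functions with zero integral appear in Jeganathan (2008). Dong et al. (2016) estimate single-index regressions with an unknown integrable link, and Bertail et al. (2024) obtain rates for monotone regression on a null recurrent chain. Model (1) requires in addition the control of a discontinuous criterion, uniformly over hyperplanes, with the error inside the indicator. Our main tool for this is a bound on compensators (Lemma A.2) that needs no smoothness of the summands.

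Section 2 gives the assumptions and estimators, Section 3 states the results, and Section 4 concludes. All proofs are in the Supplementary Material that follows.

*Notation.* $\|\cdot\|$ is the Euclidean or Frobenius norm, and $C,c$ are positive constants that may change between appearances. The arrows $\to_P$ and $\to_D$ have their usual meanings. $\mathbf{MN}(0,\Omega)$ is the law that is $\mathbf N(0,\Omega)$ given the Brownian motion $B$ defined below. We write $\Lambda(s)=1/(1+e^{-s})$.

## 2 Model and Estimation Procedure

### 2.1 Model Setup

**Assumption 1** (Integrated Covariates).

(i) The vectors $e_t\in\mathbb R^q$, $t\in\mathbb Z$, are i.i.d. with mean zero and $E\|e_t\|^4<\infty$. Their density $p_e$ has a weak gradient with $\int\|\nabla p_e\|^2/p_e<\infty$.

(ii) $x_0=0$ and $x_t-x_{t-1}=\sum_{j\ge0}\Pi_je_{t-j}$, where $\sum_jj\|\Pi_j\|<\infty$. The matrices $\Pi_0$ and $\Pi=\sum_j\Pi_j$ have rank $d$.

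This is the linear process framework of Park and Phillips (2000). We need fewer moments, but we replace their condition on the characteristic function by the stronger condition of finite Fisher information.

We also use their rotation. Choose $Q$ so that $(b_0,Q)$ is orthogonal, and put
$$v_t=Q'x_t,\qquad w_t=(1,\ v_t'/\sqrt n)'\in\mathbb R^d.$$
The pair $(z_t,w_t)$ is a one-to-one function of $x_t$.

**Assumption 2** (Errors). $u_t=\sigma_n(z_t,w_t)\varepsilon_t$, where:

(i) $\sigma_n$ is measurable with values in $[1/\bar\sigma,\bar\sigma]$, for a fixed $\bar\sigma\ge2$.

(ii) $\varepsilon_t$ is a fixed measurable function of $(e_t,e_{t-1},\dots)$. It is integrable, and its distribution function $F$ has a bounded density $f$. For some $\rho\in(0,1)$ and all $m$,
$$E|\varepsilon_t-E(\varepsilon_t\mid e_t,\dots,e_{t-m+1})|\le C\rho^m.$$

No exogeneity is imposed. For example, $(x_t-x_{t-1},\varepsilon_t)$ may be a stationary vector ARMA process with correlated shocks and feedback in both directions.

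### 2.2 Estimation Procedure

Let $\theta=(a,b')'$ range over all $a\in\mathbb R$ and $\|b\|=1$. We study three estimators.

- The *maximum score estimator* $\hat\theta$ is any measurable maximizer of
$$\mathcal S_n(\theta)=\sum_{t=1}^n(2y_t-1)\,\mathbb I\{a+b'x_t\ge0\}.$$
- The *smoothed estimator* $\check\theta$ maximizes the same sum with the indicator replaced by $\int_{-\infty}^{(a+b'x_t)/\varsigma}K(s)\,ds$, for a kernel $K$ and a bandwidth $\varsigma$.
- The *logit estimator* $\tilde\theta$ is obtained by fitting an unrestricted logit of $y_t$ on $(1,x_t)$ and dividing all coefficients by the norm of the slope vector.

## 3 Main Results

We describe each estimator through its rotated error
$$\mathcal E_n(\theta)=\begin{pmatrix}a-a_0\\ \sqrt n\,Q'(b-b_0)\end{pmatrix}.$$
The remaining component is of second order, because $b_0'(b-b_0)=-\|b-b_0\|^2/2$.

Let $B$ be the Brownian limit of $B_n(s)=n^{-1/2}\sum_{1\le t\le ns}e_t$. Define $Z=b_0'\Pi B$, $V=Q'\Pi B$, $W=(1,V')'$, and
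$$L(s)=\lim_{\epsilon\downarrow0}\frac1\epsilon\int_0^s\mathbb I\{0\le Z(\tau)\le\epsilon\}\,d\tau,\qquad M=\int_0^1WW'\,dL.$$
Thus $L$ is the local time of $Z$ at zero. The matrix $M$ is almost surely positive definite (Lemma A.3).

### 3.1 Maximum Score

**Assumption 3** (Median). $F(0)=1/2$, and $f$ is continuous and positive at zero.

Only the marginal median is restricted. Given $B$, let $\mathbb G$ be a continuous centered Gaussian field on $\mathbb R^d$ with $\mathbb G(0)=0$ and
$$E\big[(\mathbb G(h)-\mathbb G(g))^2\mid B\big]=\int_0^1|(h-g)'W|\,dL.$$

**Theorem 3.1.** *Let Assumptions 1–3 hold.*

*(i) We have $n^{1/6}|\hat a-a_0|+n^{2/3}\|\hat b-b_0\|=O_P(1)$. The bound is uniform over $a_0$ in a bounded set, all unit vectors $b_0$, and all $\sigma_n$ allowed by Assumption 2.*

*(ii) Suppose $\sigma_n$ converges locally uniformly to a continuous function $\sigma$. Then*
$$n^{1/6}\mathcal E_n(\hat\theta)\to_Dh^*=\arg\max_h\{\mathbb G(h)-h'Hh\},\qquad H=f(0)\int_0^1\frac{WW'}{\sigma(0,W)}\,dL.$$
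*The maximizer is almost surely unique, and $P(g'h^*\ne0)>0$ for every $g\neq0$. Hence the rates in (i) are exact.*

The rate has a simple explanation. About $\sqrt n$ observations lie near the boundary $z=0$, and their cube root rate is $n^{1/6}$. They are spread over a distance of order $\sqrt n$ along the boundary, which improves the estimate of its direction by that factor.

**Remark 1.** If $a=a_0=0$ is imposed, the theorem and its proof hold with the first coordinates of $w_t$, $W$ and $\mathcal E_n$ deleted. For $d=2$, Brownian scaling then gives
$$n^{2/3}Q'\hat b\to_D\Big(\int_0^1|V|\,dL\Big)^{1/3}H^{-2/3}\,\mathbb C,$$
where $\mathbb C$ has Chernoff's distribution and is independent of $B$.

**Remark 2.** The rates in (i) also hold under a conditional median restriction, with no stationarity or weak dependence of the errors. Let $(e_t,y_t)$ be adapted to a filtration $(\mathcal F_t)$, with $e_t$ independent of $\mathcal F_{t-1}$. In place of Assumptions 2 and 3, suppose
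$$\operatorname{sgn}(z_t)\,E(2y_t-1\mid\mathcal F_{t-1},x_t)\ge\underline\pi(|z_t|),$$
where $c\min(z,1)\le\underline\pi(z)\le1$ and $\int_0^\infty(1-\underline\pi)<\infty$. The proof is at the end of Section B.

### 3.2 Smoothed Maximum Score

**Assumption 4** (Smoothing). For an integer $\nu\ge2$:

(i) $K\in C^2(\mathbb R)$ is supported in $[-1,1]$, $\int K=1$, and $\int s^iK(s)\,ds=0$ for $1\le i<\nu$.

(ii) $\sigma_n=\sigma$ is continuous. Near $z=0$, the function $F(z/\sigma(z,w))$ has $\nu$ derivatives in $z$, jointly continuous in $(z,w)$.

(iii) $\varsigma=n^{-\alpha}$ with $1/(4\nu+2)<\alpha<1/6$.

**Theorem 3.2.** *Under Assumptions 1–4, $\check\theta\to_P\theta_0$ and*
$$n^{1/4}\varsigma^{1/2}\,\mathcal E_n(\check\theta)\to_D\mathbf{MN}\Big(0,\ \tfrac14\Big(\int K^2\Big)H^{-1}MH^{-1}\Big).$$

The direction is therefore estimated at rate $n^{3/4-\alpha/2}$. The exponent can be brought arbitrarily close to $(3\nu+1)/(4\nu+2)$, which tends to $3/4$ as $\nu$ grows.

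### 3.3 Stationary Errors

We now let the latent variable $z_t-u_t$ be cointegrated with $x_t$ in the usual sense.

**Assumption 5** (Stationary Errors). $\sigma_n\equiv1$, $E\varepsilon_t=0$, $Ee^{c|\varepsilon_t|}<\infty$ for some $c>0$, and $\|\Pi_j\|\le C\rho^j$.

The zero mean only fixes the intercept, and Assumption 3 is not needed. Put
$$\lambda=\frac{\pi}{\sqrt{3E\varepsilon_t^2}},\qquad\psi(z,\varepsilon)=\mathbb I\{z\ge\varepsilon\}-\Lambda(\lambda z).$$
The logistic law $\Lambda(\lambda\,\cdot)$ has the same mean and variance as $F$. Integration by parts therefore gives
$$\int E\psi(z,\varepsilon_0)\,dz=\int z\,E\psi(z,\varepsilon_0)\,dz=0.\tag{2}$$
These are the population first-order conditions of the logit fit, since near the boundary the index is spread like Lebesgue measure. Define
$$\gamma_k=\int E\big[\psi(z,\varepsilon_0)\,\psi(z+b_0'x_k,\varepsilon_k)\big]\,dz,\qquad\omega^2=\gamma_0+2\sum_{k\ge1}\gamma_k.$$

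For inference, split the sample into $J=\lfloor n^{1/5}\rfloor$ blocks $I_j=(t_{j-1},t_j]$, where $t_j=\lfloor jn/J\rfloor$. With fitted logit probabilities $\tilde p_t$, let
$$\tilde c_n=\frac{\sum_j\big(\sum_{t\in I_j}(y_t-\tilde p_t)\big)^2}{\sum_t\tilde p_t(1-\tilde p_t)}.$$

**Theorem 3.3.** *Under Assumptions 1, 2 and 5, the series defining $\omega^2$ converges absolutely, and the following hold.*

*(i) The logit estimator exists with probability tending to one, $\tilde\theta\to_P\theta_0$, and*
$$n^{1/4}\mathcal E_n(\tilde\theta)\to_D\mathbf{MN}(0,\ \omega^2M^{-1}).$$

*(ii) $\tilde c_n\to_P\lambda\omega^2$.*

*(iii) Suppose $\omega^2>0$. Let $\mathcal W_n$ be the usual logit Wald statistic for a true restriction $\mathcal Rb_0=0$, where $\mathcal R$ has full row rank $d_0$. Then $\mathcal W_n/\tilde c_n\to_D\chi^2_{d_0}$.*

A wrong link, serial correlation and endogeneity thus affect the limit only through the scalar $\omega^2$. For i.i.d. logistic errors independent of the covariates, $\omega^2=1/\lambda$ and $\tilde c_n\to_P1$. There is no counterpart of the endogeneity bias that must be removed in linear cointegration (Phillips and Hansen, 1990).

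### 3.4 Optimality of the Rates

**Theorem 3.4.** *Fix a covariate process satisfying Assumption 1. Let $a_0=0$, and let the $\varepsilon_t$ be i.i.d. standard logistic and independent of the covariates. Then*
$$\lim_{\tau\downarrow0}\liminf_{n\to\infty}\inf_{\bar b}\sup_{b_0,\sigma_n}P\big(n^{2/3}\|\bar b-b_0\|\ge\tau\big)\ge\tfrac12,$$
*where the infimum is over all estimators. If $\sigma_n\equiv1$ is imposed, the same bound holds with $n^{3/4}$ in place of $n^{2/3}$.*

These errors satisfy our assumptions once $\varepsilon_t$ is appended to $e_t$. The rates for $b_0$ in Theorems 3.1 and 3.3 therefore match the lower bounds of their respective models.

## 4 Conclusion

This paper determines the rates and limit distributions of the maximum score and smoothed maximum score estimators with integrated covariates. It also locates the source of the gap to the parametric rate. An unknown link, serial correlation and endogeneity leave the optimal rate at $n^{3/4}$, whereas heteroskedasticity of unknown form lowers it to $n^{2/3}$. We have not addressed efficiency of the constants, lower bounds for the smooth classes of Assumption 4, or nearly integrated covariates.

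## Supplementary Material

### A Preliminary Lemmas

Let $\mathcal F_t=\sigma(e_s:s\le t)$, $E_t=E(\cdot\mid\mathcal F_t)$ and $\kappa=\mathbb I_{[0,1]}$. We write $X\preceq Y$ for $X\le C(\log n)^CY$, and $\tilde O_P$ for $O_P$ up to such a factor. "With overwhelming probability" (w.o.p.) means that the failure probability is $O(n^{-A})$ for every $A$. Constants are uniform, so polynomially many such bounds hold simultaneously.

We use two standard facts. The inequalities of Minkowski, Doob and Rosenthal give
$$E\max_{s<t\le s+\ell}\|x_t-x_s\|^4\le C\ell^2.\tag{A.1}$$
Next, let $\|X\|_{\exp}=\inf\{c:Ee^{|X|/c}\le2\}$. For an adapted sequence $\Sigma_0=0,\Sigma_1,\dots,\Sigma_\ell$,
$$|\Sigma_t-\Sigma_{t-1}|\le c\ \text{ and }\ E_t(\Sigma_\ell-\Sigma_t)^2\le c^2\ \text{ for all }t\quad\Longrightarrow\quad\|\Sigma_\ell\|_{\exp}\le Cc.\tag{A.2}$$
This is the John–Nirenberg inequality (Garsia, 1973, Chapter III; see also Lê, 2022) for the martingale $E_t\Sigma_\ell$, whose BMO norm is at most $3c$.

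For $j<t$, the coefficient of $e_{t-j}$ in $x_t$ is $\Gamma_j=\Pi_0+\dots+\Pi_j$. Fix $m_0\ge d+3$ so that the $\Gamma_j$ have uniformly bounded right inverses $\Gamma_j^+$ for $j=0$ and $j\ge m_0$. Call these lags good. For $m\ge m_0$ and $2m\le k\le t$, write
$$(z_t,v_t')'=A+T+S.\tag{A.3}$$
Here $A$ is $\mathcal F_{t-k}$-measurable, $T$ collects the lags $m\le j<k$, and $S$ collects the lags $j<m$. Thus $S$ is a function of $U_t=(e_t,\dots,e_{t-m+1})$ with $E\|S\|^2\le Cm$, and $A,T,U_t$ are independent. A subscript 1 denotes the first coordinate.

**Lemma A.1.** *(i) For $0\le s<t$ and measurable $\chi\ge0$,*
$$E_s\chi(z_t,w_t)\le C(t-s)^{-1/2}\sup_w\int\chi(z,w)\,dz.$$
*(ii) Every derivative of order $i\le d+3$ of the density $p$ of $T$ has $L^1$ norm at most $Ck^{-i/2}$. In particular $p\in C^3$, $p\le C$, and the density $p_1$ of $T_1$ is at most $Ck^{-1/2}$.*

*Proof.* Let $I$ be a set of good lags, $X=\sum_{j\in I}\Gamma_je_j$ and $\mathsf s_j=-\nabla p_e(e_j)/p_e(e_j)$. For a test function $G$ and a unit vector $g$, integration by parts gives
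$$E[g'\nabla G(X)]=E\Big[G(X)\,|I|^{-1}\sum_{j\in I}\mathsf s_j'\Gamma_j^+g\Big].$$
The scores are independent and centered, so the average has $L^2$ norm $O(|I|^{-1/2})$. This bounds the $L^1$ norms of the first derivatives of the density of $X$. Convolution does not increase these norms. Splitting the lags of $T$ into $i$ groups of comparable size, with one derivative on each group, proves (ii).

At least $c(t-s)$ lags in $[0,t-s)$ are good. Hence the conditional density $p_0$ of $(z_t,v_t)$ given $\mathcal F_s$ satisfies $\int\sup_zp_0(z,v)\,dv\le\|\partial_zp_0\|_1\le C(t-s)^{-1/2}$. This proves (i). ∎

For a measurable function $\phi$, put
$$\phi_t=\phi(z_t,w_t,U_t),\qquad\bar\phi(w)=\int E\phi(z,w,U_0)\,dz.$$
Say that $\phi$ has *size* $(\Delta,\delta,r)$, with $r\ge1$, if some measurable envelope $\chi$ satisfies
$$|\phi(z,w,U)|\le\chi(z,w)\le\Delta\,\mathbb I\{|z|\le r\},\qquad\sup_w\int\chi(z,w)\,dz\le\delta.$$

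**Lemma A.2.** *Let $\phi$ have size $(\Delta,\delta,r)$, and let sums run over $\ell$ consecutive times in $[1,n]$.*

*(i) If $\bar\phi\equiv0$ and $k=t-s\ge1$, then $|E_s\phi_t|\le C\delta\min\{k^{-1/2},(r+\sqrt m)/k\}$.*

*(ii) For $\phi_t$, or any adapted sequence bounded in modulus by $\chi(z_t,w_t)$,*
$$\Big\|\sum(\phi_t-E_{t-1}\phi_t)\Big\|_{\exp}\le C\big(\Delta+\sqrt{\Delta\delta}\,\ell^{1/4}\big),\qquad\Big\|\sum(|\phi_t|+E_{t-1}|\phi_t|)\Big\|_{\exp}\le C\big(\Delta+\delta\sqrt\ell\big).$$

*(iii) If $r+m\preceq1$, then w.o.p. $\big|\sum\{E_{t-1}\phi_t-\bar\phi(w_t)\kappa(z_t)\}\big|\preceq\delta\ell^{1/4}$.*

*The constants do not depend on $\theta_0$.*

*Proof.* (i) The first bound is Lemma A.1(i), and it implies the second when $k<2m$. Let $k\ge2m$, and let $E'$ average over $U_t$ with $A$ fixed. Since $\bar\phi\equiv0$,
$$E_s\phi_t=E'\iint\phi(z,w(v),U_t)\,\big[p((z,v)-A-S)-p((0,v)-A)\big]\,dz\,dv,$$
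where $w(v)=(1,v'/\sqrt n)'$. For $|z|\le r$, the two arguments of $p$ differ by at most $r+\|S\|$. Also,
$$\int\sup_z\|\nabla p(z,v)\|\,dv\le\|\partial_z\nabla p\|_1\le C/k.$$
Write the bracket as an integral of $\nabla p$ along the segment, and integrate first in $z$ and then in $v$. This gives the bound $C\delta(r+E\|S\|)/k$.

(ii) Lemma A.1(i) gives $E_s\sum_{t>s}|\phi_t|\le C\delta\sqrt\ell$. So the remainder of the first sum after time $s$ has conditional second moment at most $C\Delta\delta\sqrt\ell$. Expanding the square bounds that of the second sum by $C\delta\sqrt\ell(\Delta+\delta\sqrt\ell)$. Apply (A.2).

(iii) Part (i) applies to $Y_t=\phi_t-\bar\phi(w_t)\kappa(z_t)$ and gives $\sum_{t'\ge t}|E_{t-1}Y_{t'}|\preceq\delta$. Therefore
$$E_s\Big(\sum_{t>s}E_{t-1}Y_t\Big)^2\le2\sum_{t>s}E_s\Big[|E_{t-1}Y_t|\sum_{t'\ge t}|E_{t-1}Y_{t'}|\Big]\preceq\delta^2\sqrt\ell.$$
Since $|E_{t-1}Y_t|\le C\delta$, (A.2) gives $|\sum E_{t-1}Y_t|\preceq\delta\ell^{1/4}$ w.o.p. This sum differs from the one in the statement by the martingale in (ii) for the function $\bar\phi\kappa$, which has size $(\delta,\delta,1)$. ∎

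For a window of small width $\delta$, the error in (iii) is proportional to $\delta$, while the martingale in (ii) is proportional to $\sqrt\delta$. This is why dependence does not affect the score estimators.

Define $\mu_n(G)=n^{-1/2}\sum_t\kappa(z_t)G(w_t)$, $\mu(G)=\int_0^1G(W)\,dL$, and $L_n(s)=n^{-1/2}\sum_{t\le ns}\kappa(z_t)$. The next lemma is of a familiar type (Park and Phillips, 2000). We prove it under our conditions.

**Lemma A.3.** *$(B_n,L_n,\mu_n)\to_D(B,L,\mu)$, and $M$ is almost surely positive definite.*

*Proof.* We have $(B_n,n^{-1/2}x_{\lfloor n\cdot\rfloor})\to_D(B,\Pi B)$ (Phillips and Solo, 1992). Take $r=\epsilon\sqrt n$, $m=m_0$ and $Y_t=\kappa(z_t)-\kappa(z_t/r)/r$. Lemma A.2(i) gives
$$\sum_{k\le n}|E_tY_{t+k}|\le C\sum_{k\le n}r^{1/2}k^{-3/4}\le C\sqrt{\epsilon n}.$$
Hence $E(\sum_{t\le ns}Y_t)^2\le C\sqrt n(1+\sqrt{\epsilon n})$. For fixed $\epsilon$, the sum $n^{-1/2}\sum_{t\le ns}\kappa(z_t/r)/r$ converges jointly with $B_n$ to $\epsilon^{-1}\int_0^s\mathbb I\{0\le Z\le\epsilon\}$. Letting $\epsilon\downarrow0$ gives finite-dimensional convergence of $L_n$. Monotonicity and the continuity of $L$ upgrade this to uniform convergence. Convergence of $\mu_n$ follows because $W$ is continuous.

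On the zero set of $Z$, the process $V$ equals a nondegenerate Brownian motion independent of $Z$. The support of $dL$ is infinite. Choose $d$ distinct points of it as a function of $Z$. The values of $W$ at these points are almost surely linearly independent, so no $h\ne0$ has $h'W=0$ on the support. ∎

The following central limit theorem uses the product method of McLeish (1974). See Wang (2014) for related results.

**Lemma A.4.** *Let $J\to\infty$, $J\le n$ and $t_j=\lfloor jn/J\rfloor$. Let $D_j$ be martingale differences for $(\mathcal F_{t_j})$ with $E\max_jD_j^2\to0$ and $\sum_j|D_j|=o_P(\sqrt J)$. Suppose $(B_n,\sum_jD_j^2)\to_D(B,\Omega)$, where $\Omega$ is a function of $B$. Then $\sum_jD_j\to_D\mathbf{MN}(0,\Omega)$ jointly with $B_n$.*

*Proof.* Fix $R$ and $\tau$. Put $D_j^\circ=D_j\mathbb I\{\sum_{i<j}D_i^2\le R\}$ and $P_j=\prod_{i\le j}(1+\mathrm i\tau D_i^\circ)$. Then $P_J$ is bounded in $L^2$, $|P_{j-1}|\le C$ whenever $D_j^\circ\ne0$, and
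$$P_J=\exp\Big(\mathrm i\tau\sum D_j^\circ+\tfrac12\tau^2\sum D_j^{\circ2}\Big)+o_P(1).$$
For a step function $g$, let $Y_j$ be $\exp\{\mathrm in^{-1/2}\sum_{t_{j-1}<t\le t_j}g(t/n)'e_t\}$ divided by its mean. The partial products of the $Y_j$ are bounded, and $E|Y_j-1|^4\le CJ^{-2}$. Telescoping, and then splitting at $|Y_j-1|=R'/\sqrt J$, gives
$$\Big|E\Big[P_J\prod_jY_j\Big]-1\Big|\le C\sum_jE|D_j^\circ||Y_j-1|\le CR'\,E\frac{\sum|D_j^\circ|}{\sqrt J}+\frac C{R'}.$$
The last ratio under the expectation is bounded in $L^2$ and tends to zero in probability. As $R'$ is arbitrary, the left side tends to zero.

Thus any subsequential limit $(B,X)$ of $(B_n,\sum D_j^\circ)$ satisfies
$$E\big[e^{\mathrm i\tau X+\tau^2(\Omega\wedge R)/2}e^{\mathrm i\int g'dB}\big]=Ee^{\mathrm i\int g'dB}$$
for every step function $g$. Hence $E[e^{\mathrm i\tau X}\mid B]=e^{-\tau^2(\Omega\wedge R)/2}$. Let $R\to\infty$. ∎

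Unless stated otherwise, we now take $m=\lceil\log^2n\rceil$ and $\eta=\rho^{m/2}$. Let $\varepsilon_t^*=E(\varepsilon_t\mid U_t)$, with distribution function $F^*$. Let $y_t^*$ be the outcome with $\varepsilon_t^*$ in place of $\varepsilon_t$. It is a function $y^*$ of $(z_t,w_t,U_t)$.

**Lemma A.5.** *$\sup|F^*-F|\le C\eta$. With probability tending to one, $y_t=y_t^*$ for all $2m\le t\le n$.*

*Proof.* Markov's inequality gives $P(|\varepsilon_t-\varepsilon_t^*|>\eta)\le C\eta$. Since $f$ is bounded, the first claim follows, and so does $\sup_sP(|\varepsilon_t^*-s|\le\eta)\le C\eta$. Use (A.3) with $k=t$, the bound $p\le C$ and Fubini's theorem to get
$$P\big(|z_t/\sigma_n(z_t,w_t)-\varepsilon_t^*|\le\eta,\ \|x_t\|\le n\big)\le Cn^d\eta.$$
Sum over $t$ and apply (A.1). ∎

Two further conventions apply below. First, by (A.1) we may work on the event $\max_t\|w_t\|\le R$ and let $R\to\infty$ at the end. We insert a continuous cutoff $\zeta(w)\in[0,1]$ that equals one for $\|w\|\le R$ and zero for $\|w\|\ge2R$. Constants may depend on $R$.

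Second, every $\theta$ with $b'b_0>0$ corresponds to a unique $h=(h_1,h_2')'$ through
$$a+b'x_t=\frac{z_t+h'w_t}{\varrho(h)},\qquad\varrho(h)=(1+\|h_2\|^2/n)^{1/2}.\tag{A.4}$$
For bounded $h$ we have $\mathcal E_n(\theta)=h+O(1/n)$.

### B Proof of Theorem 3.1

Let $\mathcal S_n^*$ be the score computed from $y_t^*$. By Lemma A.5, $\hat\theta$ maximizes it up to $O_P(m)$.

*Step 1: Localization.* Consider any estimator that maximizes $\mathcal S_n^*$ up to $o_P(\sqrt n)$. The true rule misclassifies $y_t^*$ only if $|z_t|\le\bar\sigma|\varepsilon_t^*|$. For $t\ge2m$ this has probability at most $Ct^{-1/2}$, by Lemma A.1(ii). The score equals a constant minus the number of misclassifications. Hence the estimated and true rules disagree at $O_P(\sqrt n)$ observations.

Let $\mathcal N_n$ put mass $n^{-1/2}$ at each $(z_t,w_t)$. By Lemmas A.2 and A.3, it converges in distribution, in the vague topology, to $\mathcal N=\mathrm{Leb}\otimes\mu$. Pass to an almost sure representation. Define $\mathcal D_n(R)$ as the infimum of $\mathcal N_n\{z(sz+g'w)<0\}$ over unit vectors $(s,g)$ with $s\le1/R$. We claim that
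$$\lim_{R\to\infty}\liminf_n\mathcal D_n(R)=\infty.$$

Otherwise, along a subsequence, rules of bounded disagreement converge to a unit vector $(s,g)$ with $s\le0$. The open set $\{z(sz+g'w)<0\}$ has infinite $\mathcal N$-measure. This is clear if $s<0$, and follows from $M>0$ if $s=0$. Each compact subset of it is eventually contained in the disagreement sets, which contradicts vague convergence.

By Fatou's lemma, the estimator therefore has the form (A.4) with probability tending to one, and its $h$ is $O_P(1)$. We may restrict attention to $\|h\|\le R$.

*Step 2: Decomposition.* Put
$$\phi_h=(2y^*-1)\big[\mathbb I\{z+h'w\ge0\}-\mathbb I\{z\ge0\}\big]\zeta(w).$$
This function has size $(1,C\|h\|,C)$. By Assumption 3 and Lemma A.5,
$$\bar\phi_h(w)=\zeta(w)\int_{-h'w}^0\{2F^*(z/\sigma_n(z,w))-1\}\,dz\le-c\,\zeta(w)(h'w)^2+C\eta.\tag{B.1}$$
Moreover,
$$|\phi_h-\phi_g|\le\zeta(w)\,\mathbb I\{|z+g'w|\le2R\|h-g\|\}.\tag{B.2}$$
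Let $G_n(h)=\sum_t(\phi_{h,t}-E_{t-1}\phi_{h,t})$. Then, w.o.p. and simultaneously for all $\|h\|\le R$,
$$\sum_t\phi_{h,t}=G_n(h)+\sqrt n\,\mu_n(\bar\phi_h)+r_n(h),\qquad|r_n(h)|\preceq1+n^{1/4}\|h\|.\tag{B.3}$$
On a net of mesh $1/n$ this is Lemma A.2(iii). It extends to all $h$ because $r_n$ is $Cn$-Lipschitz, by (B.2) and Lemma A.1(i). The left side of (B.3) is $\mathcal S_n^*(\theta)-\mathcal S_n^*(\theta_0)$.

*Step 3: A maximal inequality.* By (B.2) and Lemma A.2(ii),
$$\|G_n(h)-G_n(g)\|_{\exp}\le C(1+n^{1/4}\|h-g\|^{1/2}).$$
Let $n^{-1/2}\le\epsilon\le\delta\le R$. Chain over nets of the ball of radius $\delta$ with meshes $2^{-i}\epsilon$, stopping at a mesh of order $n^{-1/2}$. The $i$th net has at most $(3\cdot2^i\delta/\epsilon)^d$ points. By (B.2) and the second bound of Lemma A.2(ii), the oscillation of $G_n$ on each final cell has bounded $\|\cdot\|_{\exp}$ norm. Hence
$$E\sup_{\|h\|,\|g\|\le\delta,\ \|h-g\|\le\epsilon}|G_n(h)-G_n(g)|\le Cn^{1/4}\epsilon^{1/2}\log(3\delta/\epsilon)+C\log n.\tag{B.4}$$

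*Step 4: The rate.* By Lemma A.3, outside an event of arbitrarily small probability, $\mu_n(1)$ is bounded and the least eigenvalue of $\mu_n(ww')$ is bounded away from zero. There, for large $n$, (B.1) and (B.3) give
$$\sum_t\phi_{h,t}\le G_n(h)-c\sqrt n\,\|h\|^2\qquad\text{for }n^{-1/6}\le\|h\|\le R.\tag{B.5}$$
By (B.4) and Markov's inequality, the probability on this event that $\hat h$ falls in the shell $2^j<n^{1/6}\|h\|\le2^{j+1}$ is at most $C2^{-3j/2}$. Summing over $j$ gives $\hat h=O_P(n^{-1/6})$. Likewise, (B.4) and (B.5) show that every $o_P(\sqrt n)$-maximizer has $h=o_P(1)$.

The constants do not depend on $\theta_0$ or $\sigma_n$. The weak limits used involve only the covariates, and they persist along convergent sequences of $(a_0,b_0,Q)$. A subsequence argument gives the uniformity in (i).

*Step 5: The limit.* By (B.1), uniformly in $w$ and for $h$ in compact sets,
$$n^{1/3}\bar\phi_{n^{-1/6}h}(w)\to-\zeta(w)f(0)(h'w)^2/\sigma(0,w).$$
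After division by $n^{1/6}$, the drift in (B.3) therefore converges to $-h'Hh$, and the remainder vanishes.

For the martingale, fix a linear combination $\Phi=\sum_ic_i\phi_{n^{-1/6}g_i}$ and let $D_t=n^{-1/6}(\Phi_t-E_{t-1}\Phi_t)$. Lemma A.1(i) gives $|E_{t-1}\Phi_t|\le Cn^{-1/6}$ and $\sum E|\Phi_t|\le Cn^{1/3}$. Thus $\max|D_t|\le Cn^{-1/6}$ and $\sum E|D_t|\le Cn^{1/6}$. Lemma A.2 applied to $\Phi^2$ gives
$$\sum_tD_t^2=n^{-1/3}\sum_t\Phi_t^2+o_P(1)=\mu_n\big(n^{1/6}\overline{\Phi^2}\big)+o_P(1).$$
Since $(2y^*-1)^2=1$, the errors have disappeared:
$$n^{1/6}\overline{\Phi^2}(w)=\tfrac12\zeta(w)^2\sum_{i,j}c_ic_j\big(|g_i'w|+|g_j'w|-|(g_i-g_j)'w|\big).$$
Lemma A.4 with $J=n$ gives finite-dimensional convergence of $n^{-1/6}G_n(n^{-1/6}\,\cdot)$ to $\mathbb G$. The convergence is joint with the drift, whose limit is a function of $B$. Tightness follows from (B.4).

Given $B$, the field $\mathbb G$ is self-similar of index $1/2$ with nondegenerate increments, and $H>0$. So $\mathbb G(h)-h'Hh$ tends to $-\infty$ as $\|h\|\to\infty$ and has a unique maximizer (Kim and Pollard, 1990, Lemmas 2.5 and 2.6). Since $n^{1/6}\hat h$ is tight, the argmax theorem (van der Vaart and Wellner, 1996, Theorem 3.2.2) gives $n^{1/6}\hat h\to_Dh^*$.

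*Step 6: Nondegeneracy.* Condition on $B$, fix $g\ne0$, and put $g_\tau=\tau H^{-1}g$. Let $h_\tau$ attain
$$\mathcal V(\tau)=\max_h\{\mathbb G(h)-(h-g_\tau)'H(h-g_\tau)\}.$$
Since $\mathbb G$ has stationary increments, $h_\tau-g_\tau$ has the law of $h^*$. The function $\mathcal V$ is a convex function minus a quadratic, with derivative $2g'(h_\tau-g_\tau)$ almost everywhere. If $g'h^*=0$ almost surely, then $\mathcal V$ is almost surely constant. This is impossible, because $\mathcal V(\tau)\ge\mathbb G(g_\tau)$, a centered Gaussian variable whose variance diverges. ∎

*Proof of Remark 2.* Work with $y_t$ itself. Lemmas A.1 and A.2 remain valid for the given filtration. The true rule makes at most $\sum_tE\{1-\underline\pi(|z_t|)\}\le C\sqrt n$ errors in expectation, so Step 1 applies. Step 3 uses only envelopes. Finally, $E_{t-1}\phi_{h,t}\le E_{t-1}\phi^0_{h,t}$, where $\phi_h^0$ has $\operatorname{sgn}(z)\underline\pi(|z|)$ in place of $2y-1$. Step 2 applied to $\phi_h^0$ gives (B.5), and the rate follows as in Step 4. ∎

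### C Proof of Theorem 3.2

The smoothed and unsmoothed criteria differ by at most $C\#\{t:|a+b'x_t|\le\varsigma\}$. Apply Lemma A.2(ii) in the coordinates of each $\theta$ in a net of mesh $n^{-2}$ of $\{|a|\le n+1\}$. On the event $\max_t\|x_t\|\le n$, this shows that the count is $\tilde O_P(\varsigma\sqrt n)$ uniformly in $\theta$. So $\check\theta$ is an $o_P(\sqrt n)$-maximizer of $\mathcal S_n^*$, and $\check h=o_P(1)$ by Step 4 above.

Let $K_\varsigma(s)=K(s/\varsigma)/\varsigma$ and
$$\Sigma_n(h)=\sum_t(2y_t^*-1)K_\varsigma(z_t+h'w_t)\,w_t\zeta(w_t).$$
In (A.4), both $\varrho-1$ and $\nabla\varrho$ are $O(1/n)$. The first-order condition and Lemma A.5 therefore give
$$\Sigma_n(\check h)=O_P(m/\varsigma)=o_P(n^{1/4}\varsigma^{-1/2}).\tag{C.1}$$

The summands of $\nabla\Sigma_n(h)$ have size $(C\varsigma^{-2},C\varsigma^{-1},C)$ and are $C\varsigma^{-3}$-Lipschitz in $h$. By Lemma A.2 and a polynomial net, their sum differs from its $\mu_n$ approximation by $\tilde O_P(\varsigma^{-2}+\varsigma^{-3/2}n^{1/4})$, uniformly in $\|h\|\le R$. This is $o_P(\sqrt n)$ because $\alpha<1/6$. Replace $F^*$ by $F$ and integrate by parts in $z$. Uniformly over any shrinking neighborhood of zero, we obtain
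$$n^{-1/2}\nabla\Sigma_n(h)=-2f(0)\,\mu_n\big(\zeta ww'/\sigma(0,w)\big)+o_P(1)\to_D-2H.\tag{C.2}$$

Fix $g\in\mathbb R^d$, and let $\Phi_t$ be the summands of $g'\Sigma_n(0)$. They have size $(C/\varsigma,C,1)$, and Taylor's theorem gives $\bar\Phi=O(\varsigma^\nu)$. By Lemma A.2(iii) and $\alpha>1/(4\nu+2)$,
$$\sum_tE_{t-1}\Phi_t=O_P(\sqrt n\,\varsigma^\nu)+\tilde O_P(n^{1/4})=o_P(n^{1/4}\varsigma^{-1/2}).$$
Put $D_t=n^{-1/4}\varsigma^{1/2}(\Phi_t-E_{t-1}\Phi_t)$. Then $\max|D_t|\le Cn^{-1/6}$ and $\sum E|D_t|\le Cn^{1/4}$. As in Step 5, Lemma A.2 applied to $\varsigma\Phi^2$ gives
$$\sum_tD_t^2=\Big(\int K^2\Big)\mu_n\big(\zeta^2(g'w)^2\big)+o_P(1).$$
Lemma A.4 yields $n^{-1/4}\varsigma^{1/2}\Sigma_n(0)\to_D\mathbf{MN}(0,M\int K^2)$, jointly with (C.2). Expanding (C.1) around zero completes the proof. ∎

### D Proof of Theorem 3.3

For any $m\ge m_0$, define
$$\psi^*(z,U)=\psi(z,\varepsilon^*)\,\mathbb I\{|z|\le m\}-c_m\kappa(z),$$
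with $c_m$ chosen so that $\overline{\psi^*}=0$. This function has size $(C,Cm,m)$. By (2) and Assumptions 2 and 5,
$$|c_m|+\int(1+|z|)\,E|\psi(z,\varepsilon_0)-\psi^*(z,U_0)|\,dz\le Ce^{-cm}.\tag{D.1}$$
For $m=\lceil\log^2n\rceil$, we have $\max_t|\varepsilon_t|\le m$ with probability tending to one. Together with Lemma A.5, this gives $|\psi(z_t,\varepsilon_t)-\psi_t^*|\le Ce^{-cm}$ for all $2m\le t\le n$. We may therefore replace $\psi(z_t,\varepsilon_t)$ by $\psi_t^*$ in the scores and block sums, at a cost of $\tilde O_P(1)$.

*Step 1: Decay of covariances.* Let $\varphi$ be the characteristic function of $T_1$ in (A.3). This variable is a sum of at most $k$ independent centered terms with bounded third moments, so $|\operatorname{Im}\varphi(s)|\le Ck|s|^3$. Lemma A.1(ii) gives $|\varphi(s)|\le Ck^{-3/2}|s|^{-3}$ and $\sup|p_1''|\le Ck^{-3/2}$. Splitting the integral at $|s|=k^{-5/12}$,
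$$|p_1'(0)|\le\int|s||\operatorname{Im}\varphi(s)|\,ds\le Ck^{-13/12}.$$
Hence $|p_1'(z)|\le C(1+|z|)k^{-13/12}$.

Apply (A.3) at time $t+k$. Then $A_1=E_tz_{t+k}$, so $|A_1-z_t|\le\xi_t:=C\sum_{j\ge0}\rho^j\|e_{t-j}\|$. The subtraction used in Lemma A.2(i), now with $p_1$, gives
$$|E_t\psi^*_{t+k}|\le Cm^3(1+|z_t|+\xi_t)\,k^{-13/12},\qquad k\ge2m.\tag{D.2}$$

Let $\gamma_k^*$ be $\gamma_k$ computed from $\psi^*$. Using (D.2) at $t=0$, with initial level $z$, gives $|\gamma_k^*|\le Cm^5k^{-13/12}$ for $k\ge2m$. Also $|\gamma_k-\gamma_k^*|\le Ce^{-cm}$ for every $k$, by (D.1). Choosing $m=\lceil\log^2k\rceil$ for large $k$ shows that $\sum|\gamma_k|<\infty$.

Return to $m=\lceil\log^2n\rceil$ and put $k_n=m^{72}$. Then $\gamma_0^*+2\sum_{k=1}^{k_n}\gamma_k^*\to\omega^2$. Up to an $L^1$ error $C\rho^m$, the variable $\xi_t$ is a function of $U_t$. Lemma A.1(ii) therefore gives $E[|\psi_t^*|(1+|z_t|+\xi_t)]\le Cm^2t^{-1/2}$. With (D.2),
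$$\sum_{t\le n}E\Big[|\psi_t^*|\sum_{k>k_n}|E_t\psi_{t+k}^*|\Big]\le Cm^5k_n^{-1/12}\sqrt n=o(\sqrt n).\tag{D.3}$$

*Step 2: Block sums.* Use the blocks of Section 3.3, and let $\ell=n/J$. Put $\Psi_j=\sum_{t\in I_j}\psi_t^*$ and $N_j=\#\{t\in I_j:|z_t|\le m\}$. Lemma A.2 gives
$$|E_{t_{j-1}}\Psi_j|\preceq1,\qquad\max_j(\Psi_j^2+N_j)\preceq\sqrt\ell\ \text{ w.o.p.},\qquad\sum_jE(\Psi_j^2+N_j)\preceq\sqrt n.\tag{D.4}$$
For the last bound, expand the square and use Lemma A.2(i) with $E|\psi_t^*|\preceq t^{-1/2}$. We claim that, for each $s\in[0,1]$,
$$n^{-1/2}\sum_{j\le Js}\Psi_j^2=\omega^2L_n(s)+o_P(1).\tag{D.5}$$

First consider distant pairs. Let $\Upsilon_j$ be the sum of $\psi_t^*\psi_{t'}^*$ over $t,t'\in I_j$ with $t'-t>k_n$. By (D.3), $\sum_jE|E_{t_{j-1}}\Upsilon_j|=o(\sqrt n)$. Also $|\Upsilon_j|\preceq\Psi_j^2+N_j$, so (D.4) gives $\sum_jE\Upsilon_j^2\preceq\sqrt{\ell n}$, which is of order $n^{9/10}$. Orthogonality of martingale differences yields $\sum_{j\le Js}\Upsilon_j=o_P(\sqrt n)$.

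Up to $O(Jk_n^2)$, the remaining pairs contribute the sum of
$$\Xi_t=\psi_t^{*2}+2\psi_t^*\sum_{k=1}^{k_n}\psi_{t-k}^*$$
over $k_n+2m\le t\le t_{\lfloor Js\rfloor}$. In $\psi_{t-k}^*$, write $z_{t-k}=z_t-(z_t-z_{t-k})$, and replace the increment by its conditional expectation given the last $k_n+m$ innovations. This changes the increment by at most $C\rho^m$ in $L^1$.

The function $\psi^*(\cdot,U_{t-k})$ is Lipschitz apart from at most five jumps, whose locations depend only on $U_{t-k}$. By Lemma A.1(ii), $z_{t-k}$ lies within $\eta$ of a jump with probability $O(\eta)$. So the replacement changes $\Xi_t$ by $O(k_n\eta)$ in $L^1$.

The new summand is a function of $z_t$ and the last $k_n+m$ innovations, with polylogarithmic size. Since $\psi^*$ has bounded variation in $z$, its integrated mean is $\gamma_0^*+2\sum_{k=1}^{k_n}\gamma_k^*+o(1)=\omega^2+o(1)$. Lemma A.2(ii)–(iii), with memory $k_n+m$, now proves (D.5).

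*Step 3: The score.* Put $\beta=J^{-1/8}$. By (A.1), with probability $1-O(J^{-1/2})$,
$$\|x_t-x_{t_{j-1}}\|\le\beta\sqrt n\qquad\text{for all }j\text{ and }t\in I_j.\tag{D.6}$$
Let $\Psi_j^\circ$ be the sum over $I_j$ of $\psi_t^*(w_t-w_{t_{j-1}})\mathbb I\{\|w_t-w_{t_{j-1}}\|\le\beta\}$. Given $\mathcal F_{t_{j-1}}$, Lemma A.2(i) applies to these summands. As in (D.4), $\|E_{t_{j-1}}\Psi_j^\circ\|\preceq1$ and $\sum_jE\|\Psi_j^\circ\|^2\preceq\beta^2\sqrt n$. Since $J\le n^{1/5}$, we get $\sum_j\Psi_j^\circ=o_P(n^{1/4})$. Hence, for $g\in\mathbb R^d$,
$$n^{-1/4}\sum_t\psi_t^*\,g'w_t=\sum_jD_j+o_P(1),\qquad D_j=n^{-1/4}\zeta(w_{t_{j-1}})\,g'w_{t_{j-1}}\,(\Psi_j-E_{t_{j-1}}\Psi_j).$$

We check the conditions of Lemma A.4. By (D.4), $E\max_jD_j^2\to0$. By (D.5), monotonicity in $s$ and Lemma A.3, $\sum D_j^2\to_D\omega^2\mu(\zeta^2(g'w)^2)$ jointly with $B_n$. Under (D.6), $\Psi_j=0$ unless $|z_{t_{j-1}}|\le m+\beta\sqrt n$. The expected number of such blocks is $O(\beta J)$ by Lemma A.1(i), so the Cauchy–Schwarz inequality gives $\sum|D_j|=o_P(\sqrt J)$. We conclude that, jointly with $B_n$,
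$$n^{-1/4}\sum_t\psi(z_t,\varepsilon_t)\,w_t\to_D\mathbf{MN}(0,\omega^2M).\tag{D.7}$$

*Step 4: The estimator.* Write the logit index as $\vartheta_1z_t+\vartheta_2'w_t$, and expand around $\vartheta_0=(\lambda,0')'$. The score for $\vartheta_2$ is the sum in (D.7). The score for $\vartheta_1$ is $\tilde O_P(n^{1/4})$, by (2), (D.1) and Lemma A.2. The same lemma, after truncation at $|z|\le m$, shows that the observed information is
$$\sqrt n\,\operatorname{diag}\Big(\frac{\pi^2}{3\lambda^3}\mu_n(1),\ \frac1\lambda\mu_n(ww')\Big)+\tilde O_P(n^{1/4}).\tag{D.8}$$
The off-diagonal block vanishes because $\Lambda'$ is even.

On $\|\vartheta-\vartheta_0\|\le n^{-1/8}$, the third derivatives are bounded by $C\sum_t(1+|z_t|)^3e^{-\lambda|z_t|/2}=O_P(\sqrt n)$. By concavity, a unique maximizer exists with probability tending to one, $\tilde\vartheta-\vartheta_0=\tilde O_P(n^{-1/4})$, and
$$\tilde\vartheta_2=\lambda\,\mu_n(ww')^{-1}\,n^{-1/2}\sum_t\psi(z_t,\varepsilon_t)w_t+\tilde O_P(n^{-1/2}).$$
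In (A.4), $\tilde\theta$ corresponds to $h=\tilde\vartheta_2/\tilde\vartheta_1$. So (D.7) proves (i).

*Step 5: Inference.* Uniformly in $t$, $|\tilde p_t-\Lambda(\lambda z_t)|\le\tilde O_P(n^{-1/4})(\mathbb I\{|z_t|\le m\}+1/n)$. By (D.4),
$$\sum_j\Big(\sum_{t\in I_j}(y_t-\tilde p_t)-\Psi_j\Big)^2\le\tilde O_P(n^{-1/2})\sum_j(N_j+1)^2+\tilde O_P(1)=\tilde O_P(\sqrt\ell).$$
By (D.5), the numerator of $\tilde c_n$ is thus $\sqrt n\{\omega^2L_n(1)+o_P(1)\}$. By (D.8), the denominator is $\sqrt n\{L_n(1)/\lambda+o_P(1)\}$. This proves (ii).

Under $\mathcal Rb_0=0$, the tested contrast is $\mathcal RQ\,\tilde\vartheta_{2,-1}/\sqrt n$, where $\tilde\vartheta_{2,-1}$ omits the first coordinate and $\mathcal RQ$ has rank $d_0$. We have $n^{1/4}\tilde\vartheta_2\to_D\mathbf{MN}(0,\lambda^2\omega^2M^{-1})$. Jointly, $\sqrt n$ times the corresponding block of the inverse information converges to $\lambda M^{-1}$. Hence $\mathcal W_n\to_D\lambda\omega^2\chi^2_{d_0}$, which proves (iii). ∎

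### E Proof of Theorem 3.4

Take unit vectors $b_0,b_1$ at distance $2\tau n^{-2/3}$. Under the first hypothesis, the slope is $b_0$ and $\sigma_n\equiv1$. Under the second, the slope is $b_1$, and $\sigma_n$ equals $b_1'x/b_0'x$ when this ratio lies in $[1/2,2]$ and equals one otherwise. The two choice probabilities coincide unless $|b_0'x|\le2|(b_1-b_0)'x|$. Where they differ, they are $\Lambda(b_0'x)$ and $\Lambda(b_1'x)$.

The Kullback–Leibler divergence between Bernoulli laws with log-odds $s$ and $s'$ is at most $\frac12(s-s')^2\sup\Lambda'$, with the supremum taken between $s$ and $s'$. On the event $\max_t\|x_t\|\le R\sqrt n$, the divergence between the laws of the outcomes given the covariates is therefore at most
$$C(R\tau)^2n^{-1/3}\,\#\{t:|b_0'x_t|\le4R\tau n^{-1/6}\}.$$
By Lemma A.1(i), this has expectation at most $C(R\tau)^3$. Pinsker's inequality and (A.1) bound the total variation distance between the hypotheses by $CR^{-4}+C(R\tau)^{3/2}$. This is arbitrarily small if $R$ is chosen large and then $\tau$ small. Le Cam's two-point bound gives the first claim.

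For the second claim, keep $\sigma_n\equiv1$ and take $\|b_1-b_0\|=2\tau n^{-3/4}$. On the same event, the divergence is at most $C(R\tau)^2n^{-1/2}\sum_te^{-|b_0'x_t|}$ for large $n$. Its expectation is at most $C(R\tau)^2$, and we conclude as before. ∎
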